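\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb{E}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\UU}{\mathcal{U}}
\newcommand{\WW}{\mathcal{W}}

\begin{document}

\title[Random signs and countably tight spaces of measures]
{Random signs and countably tight spaces of measures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of a theorem of Koszmider and Silber: under $\diamondsuit$
there is a compact Hausdorff space $K$ which carries a Radon measure of
uncountable Maharam type, although the space $P(K)$ of Radon probability
measures on $K$ is countably tight in the weak$^*$ topology. The successor step
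of the construction is reduced to a choice of independent random signs and one
second moment computation, and $\diamondsuit$ is applied directly to sets of
ordinals. A variation of the argument makes $P(K)$ Fr\'echet--Urysohn, which
answers a question of the same authors.
\end{abstract}

\maketitle

\section{Introduction}

The usual axioms of set theory do not decide whether a topologically small
compact space can carry a Radon measure $\mu$ of uncountable type, that is, one
with nonseparable $L_1(\mu)$. Fremlin \cite{fremlin} proved under
{\sf MA}$(\omega_1)$ that a compact space with such a measure maps continuously
onto $[0,1]^{\omega_1}$, and so has uncountable tightness. Under {\sf CH}, on the
other hand, small spaces with such measures are provided by the constructions of
Haydon, Kunen and Talagrand \cite{haydon,kunen-L,talagrand}.

One can ask for more by requiring smallness of the space $P(K)$, which contains
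a copy of $K$ (see the survey \cite{survey}). Plebanek and Sobota \cite{PS}
showed that countable tightness of $P(K\times K)$ rules out measures of
uncountable type on $K$, and asked whether countable tightness of $P(K)$ does so
too. Koszmider and Silber gave a consistent counterexample. Our aim is a simpler
proof of their result.

\begin{theorem}[{\cite[Theorem 1]{KS}}]\label{main}
Under $\diamondsuit$ there is a compact Hausdorff space $K$ which carries a Radon
probability measure of uncountable type and for which $P(K)$, with the weak$^*$
topology, has countable tightness.
\end{theorem}

As observed in \cite{KS}, the results of \cite{PS} imply that for such $K$ the
space $P(K\times K)$ is not countably tight, and that $C(K)$ has Corson's
property (C) while $C(K\times K)$ does not. This settles questions of Pol
\cite{pol}.

The overall plan of our proof is not new. Repeatedly doubling closed sets of
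large measure which avoid prescribed null sets is the method of
\cite{haydon,kunen-L,talagrand}. From \cite{KS} we take the idea of letting each
new coordinate oscillate outside the doubled set, so as to preserve closure
relations between measures which were guessed by $\diamondsuit$. That paper
traces this type of extension to Fedorchuk and to earlier work of Koszmider. A
related use of $\diamondsuit$ to control all measures on a space of this kind
appears in \cite{monolithic}. No result of these papers is used in our proofs.

The simplification comes from three changes.
\begin{enumerate}
\item In \cite[Section 5]{KS} the oscillating function is built by a recursion
which balances the measures on finer and finer pieces. Here the pieces are fixed
in advance, and almost every assignment of signs to them works
(Lemma~\ref{single}). The computation is the classical one for balancing vectors
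by random signs \cite[Section 2.4]{AS}.
\item We extend all measures by the same linear operation, defined on whole
Cantor cubes. There are no intermediate compact spaces, and the absolutely
continuous and singular parts of measures need not be tracked separately
through the recursion.
\item Every measure on $K$ is obtained by this operation from a member of a list
fixed before the construction starts (Proposition~\ref{all-lifts}). So it is
enough to guess sets of indices, and no coding of sequences of measures is needed.
\end{enumerate}

The proof of Theorem~\ref{main} ends in Section~\ref{sec-space}. In
Section~\ref{sec-frechet} we show that a little more care in the successor step
gives a stronger result, which we have not found in the literature.

\begin{theorem}\label{frechet}
Under $\diamondsuit$ there is a compact Hausdorff space $K$ which carries a Radon
probability measure of uncountable type and for which $P(K)$ is
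Fr\'echet--Urysohn.
\end{theorem}

This answers Question 4(2) of \cite{KS}, where a sequential $P(K)$ is asked for.
Since countably determined measures have countable type, it also gives a
consistent negative answer to the part of \cite[Problem 5.10]{PS} concerning
$P(K)$. Our method leaves open the following problem raised in \cite{KS}.

\begin{question}
Does the conclusion of Theorem~\ref{main} follow from {\sf CH}?
\end{question}

\section{Preliminaries}

\subsection{Notation and terminology}

A space is \emph{countably tight} if each point in the closure of a set $A$ lies
in the closure of a countable subset of $A$. It is \emph{Fr\'echet--Urysohn} if
each such point is the limit of a sequence from $A$. A \emph{measure} is a finite
positive Radon measure, and an \emph{atom} is a point of positive measure. All
limits and closures of measures refer to the weak$^*$ topology.

Let $D=\{-1,1\}$. For $\alpha\le\omega_1$ we write $P_\alpha=P(D^\alpha)$, and
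$\CC_\alpha$ is the algebra of clopen subsets of $D^\alpha$. For $\beta\le\alpha$,
sets and functions on $D^\beta$ are regarded as sets and functions on $D^\alpha$
which depend only on the coordinates below $\beta$. The marginal on $D^\beta$ of a
measure $\rho$ on $D^\alpha$ is denoted by $\rho|\beta$. We put
$r_\alpha(x)=x(\alpha)$, and $\lambda$ is the usual product probability on
$D^\omega$. For closed $K\subseteq D^{\omega_1}$ we identify $P(K)$ with the
subspace $\{\rho\in P_{\omega_1}:\rho(K)=1\}$ of $P_{\omega_1}$.

The principle $\diamondsuit$ provides sets $S_\delta\subseteq\delta$,
$\delta<\omega_1$, such that for each $X\subseteq\omega_1$ every closed unbounded
subset of $\omega_1$ contains some $\delta$ with $S_\delta=X\cap\delta$. It
implies {\sf CH} (see \cite{kunen-book}).

\subsection{Measures on Cantor cubes}

Measures on $D^\alpha$ correspond bijectively to finitely additive functions
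$\CC_\alpha\to[0,\infty)$, and their weak$^*$ topology is that of pointwise
convergence on $\CC_\alpha$. For $\alpha<\omega_1$ the algebra $\CC_\alpha$ is
countable, so this topology is metrizable. We need two standard facts.

\begin{lemma}\label{limits}
Let $\alpha\le\omega_1$ be a limit ordinal and let $\gamma<\alpha$.
\begin{enumerate}
\item[(a)] If $\rho_\beta$ are measures on $D^\beta$ for $\gamma\le\beta<\alpha$,
each being a marginal of the later ones, then they are the marginals of exactly
one measure on $D^\alpha$.
\item[(b)] If $\rho\in P_\alpha$, $A\subseteq P_\alpha$ and
$\rho|\beta\in\overline{\{\tau|\beta:\tau\in A\}}$ whenever
$\gamma\le\beta<\alpha$, then $\rho\in\overline A$.
\end{enumerate}
\end{lemma}

\begin{proof}
Every finite subset of $\CC_\alpha$ is contained in some $\CC_\beta$ with
$\gamma\le\beta<\alpha$.
\end{proof}

\begin{lemma}\label{dependence}
Let $\mu$ and $\nu$ be measures on $D^{\omega_1}$. Every $f\in L_1(\mu)$ is
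$\mu$-almost everywhere equal to a Borel function on some $D^\beta$,
$\beta<\omega_1$. If $\nu\perp\mu$, then $\nu|\beta\perp\mu|\beta$ for all
sufficiently large $\beta<\omega_1$.
\end{lemma}

\begin{proof}
By regularity, the indicators of clopen sets span a dense subspace of $L_1(\mu)$.
So $f$ is the almost everywhere limit of a sequence $(g_n)$ from this subspace,
and all $g_n$ are functions on a single $D^\beta$. Take $\lim g_n$ where it exists
and $0$ elsewhere. For the second statement apply the first one to the measure
$\mu+\nu$ and the indicator of a $\mu$-null set carrying $\nu$.
\end{proof}

\section{The general scheme and its Radon measures}

In this section we associate a compact space and a measure to a sequence of
parameters, and describe all measures on that space under one condition on the
parameters.

\begin{definition}
Let $\omega\le\alpha<\omega_1$. A \emph{rule} on $D^\alpha$ is a function
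$\phi:D^\alpha\to\{-1,0,1\}$ such that $\phi^{-1}[\{1\}]$ and $\phi^{-1}[\{-1\}]$
are open. For a measure $\sigma$ on $D^\alpha$ we define the measure
$T_\phi\sigma$ on $D^{\alpha+1}=D^\alpha\times D$ by
\begin{equation}\label{T}
T_\phi\sigma(B\times\{t\})=\frac12\int_B(1+t\phi)\,d\sigma
\qquad(B\subseteq D^\alpha\text{ Borel},\ t\in D).
\end{equation}
\end{definition}

Thus the new coordinate equals $\phi$ where $\phi\ne0$, and is decided by a fair
coin where $\phi=0$. Clearly $(T_\phi\sigma)|\alpha=\sigma$. Any measure $\rho$ on
$D^{\omega_1}$ satisfies $\rho(B\times\{t\})=\frac12\int_B(1+tr_\alpha)\,d\rho$.
Hence $\rho|(\alpha+1)=T_\phi(\rho|\alpha)$ if and only if
\begin{equation}\label{obey}
\int_B r_\alpha\,d\rho=\int_B\phi\,d\rho
\qquad\text{for every Borel }B\subseteq D^\alpha.
\end{equation}

\begin{definition}\label{scheme}
Suppose that $\phi_\alpha$ is a rule on $D^\alpha$ for each
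$\omega\le\alpha<\omega_1$. Let $\sigma$ be a measure on $D^\beta$, where
$\omega\le\beta<\omega_1$. Its \emph{lifts} $\sigma^\alpha$,
$\beta\le\alpha\le\omega_1$, are given by
\[
\sigma^\beta=\sigma,\qquad \sigma^{\alpha+1}=T_{\phi_\alpha}\sigma^\alpha,
\]
and by Lemma~\ref{limits}(a) at limit ordinals. We put
$F_\alpha=\phi_\alpha^{-1}[\{0\}]$, $\mu_\alpha=\lambda^\alpha$,
$\mu=\mu_{\omega_1}$ and
\[
K=\{x\in D^{\omega_1}: r_\alpha(x)\phi_\alpha(x)\ge0
\text{ for all }\omega\le\alpha<\omega_1\}.
\]
\end{definition}

The lift $\sigma^\alpha$ depends only on $\sigma$ and the rules with indices below
$\alpha$. Since $\sigma^\alpha|\beta=\sigma$, we have
\begin{equation}\label{atoms}
\sigma^\alpha(\{x\})\le\sigma(\{x|\beta\})\qquad(x\in D^\alpha).
\end{equation}
In particular the measures $\mu_\alpha$ have no atoms.

\begin{lemma}\label{type}
The set $K$ is compact and $\mu(K)=1$. If $\mu(F_\alpha)\ge1/2$ for all
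$\omega\le\alpha<\omega_1$, then $\mu$ has uncountable type.
\end{lemma}

\begin{proof}
The complement of $K$ is the union of the open sets $\{r_\alpha\phi_\alpha=-1\}$.
They are $\mu$-null by \eqref{T}, and so is their union, because $\mu$ is Radon.

Let $\omega\le\beta<\alpha<\omega_1$. By \eqref{T}, applied to the sets
$B=F_\alpha\cap\{r_\beta=-t\}$ for $t\in D$, the functions $r_\alpha$ and
$r_\beta$ differ on a set of measure at least $\mu(F_\alpha)/2$. Therefore
$\|r_\alpha-r_\beta\|_{L_1(\mu)}\ge1/2$, and $L_1(\mu)$ is not separable.
\end{proof}

The next condition is a weak form of what is called Haydon's condition in
\cite{KS}. It serves the same purpose as there and in \cite{haydon}.
\begin{itemize}
\item[(H)] If $\omega\le\beta<\omega_1$ and $\sigma\in P_\beta$ is singular with
respect to $\mu_\beta$, then $\sigma$ is carried by a Borel set
$N\subseteq D^\beta$ such that $N\cap F_\alpha=\emptyset$ for all sufficiently
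large $\alpha<\omega_1$.
\end{itemize}

\begin{proposition}\label{all-lifts}
If {\rm (H)} holds, then for every $\rho\in P(K)$ there is
$\omega\le\gamma<\omega_1$ such that $\rho=(\rho|\gamma)^{\omega_1}$.
\end{proposition}

\begin{proof}
Let $\rho=f\mu+\nu$ be the Lebesgue decomposition. By Lemma~\ref{dependence} there
is an infinite $\beta<\omega_1$ such that $\nu|\beta\perp\mu_\beta$ and $f$ can be
taken to be a Borel function on $D^\beta$. By (H), applied to the normalization of
$\nu|\beta$ if $\nu\neq0$, there is $\beta\le\gamma<\omega_1$ such that
$\nu(F_\alpha)=0$ for all $\alpha\ge\gamma$.

Fix $\gamma\le\alpha<\omega_1$. The measure $\nu$ is carried by
$K\setminus F_\alpha$, where $r_\alpha=\phi_\alpha$, so it satisfies \eqref{obey}
with $\phi=\phi_\alpha$. The measure $\mu$ satisfies the same condition by its
definition. It follows that $\int gr_\alpha\,d\mu=\int g\phi_\alpha\,d\mu$ for
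every $\mu_\alpha$-integrable Borel function $g$ on $D^\alpha$. Taking
$g=f\chi_B$, we see that $f\mu$ satisfies \eqref{obey} too. Hence so does $\rho$,
that is, $\rho|(\alpha+1)=T_{\phi_\alpha}(\rho|\alpha)$. Induction now gives
$\rho|\alpha=(\rho|\gamma)^\alpha$ for all $\gamma\le\alpha\le\omega_1$.
\end{proof}

\section{One extension by random signs}

In this section we find a rule with a prescribed zero set which preserves
countably many closure relations. Fix $\omega\le\alpha<\omega_1$ and a closed set
$F\subseteq D^\alpha$.

\begin{lemma}\label{pieces}
There is a countable partition $\UU$ of $D^\alpha\setminus F$ into clopen subsets
of $D^\alpha$ with the following property. If $\tau_n\to\sigma$ are measures on
$D^\alpha$, $\sigma$ has no atom in $F$ and $\varepsilon>0$, then there are $n_0$
and a finite $\UU_0\subseteq\UU$ such that
\[
\tau_n(U)<\varepsilon\ \text{ and }\ \sigma(U)<\varepsilon
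\qquad\text{for all }n\ge n_0\text{ and }U\in\UU\setminus\UU_0.
\]
\end{lemma}

\begin{proof}
Identify $D^\alpha$ with $D^\omega$. A cylinder of length $m$ is a set obtained by
fixing the first $m$ coordinates. Let $\UU$ consist of the maximal cylinders
disjoint from $F$.

Every point of $F$ lies in a cylinder of $\sigma$-measure less than $\varepsilon$.
By compactness there is $m$ such that $\sigma(W)<\varepsilon$ for all cylinders $W$
of length $m$ which meet $F$. For large $n$ these finitely many cylinders also
satisfy $\tau_n(W)<\varepsilon$. By maximality, every $U\in\UU$ of length greater
than $m$ is contained in one of them. The remaining members of $\UU$ form a finite
family $\UU_0$.
\end{proof}

\begin{lemma}\label{single}
Suppose that we are given countably many pairs $(\sigma,A)$ such that
$A\subseteq P_\alpha$, $\sigma\in\overline A$ and $\sigma$ has no atom in $F$. Then
there is a rule $\phi$ with zero set $F$ such that, for each of these pairs,
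\[
T_\phi\sigma\in\overline{\{T_\phi\tau:\tau\in A\}}.
\]
\end{lemma}

\begin{proof}
Take $\UU$ from Lemma~\ref{pieces}. Let $(s_U)_{U\in\UU}$ be independent random
signs, each uniformly distributed on $D$, and put
\[
\phi=\sum_{U\in\UU}s_U\chi_U.
\]
This is always a rule with zero set $F$. It suffices to show that it works almost
surely for a single pair $(\sigma,A)$.

Choose $\tau_n\in A$ converging to $\sigma$ and let $\theta_n=\tau_n-\sigma$. For
$C\in\CC_\alpha$ consider the random variable
\[
X_n(C)=\int_C\phi\,d\theta_n=\sum_{U\in\UU}s_U\,\theta_n(U\cap C).
\]
Since $\sum_U|\theta_n(U\cap C)|\le2$, we have $|X_n(C)|\le2$ and, by independence,
\[
\E\,X_n(C)^2=\sum_{U\in\UU}\theta_n(U\cap C)^2
\le2\sup_{U\in\UU}|\theta_n(U\cap C)|.
\]
The right hand side tends to $0$. Indeed, given $\varepsilon>0$,
Lemma~\ref{pieces} yields $|\theta_n(U\cap C)|<\varepsilon$ for $n\ge n_0$ and
$U\notin\UU_0$, while $\theta_n(U\cap C)\to0$ for each of the finitely many
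$U\in\UU_0$.

Enumerate $\CC_\alpha$ as $(C_k)_{k\ge1}$. By dominated convergence the expectation
of $\sum_k2^{-k}X_n(C_k)^2$ tends to $0$, so along some subsequence this sum tends
to $0$ almost surely. Along that subsequence, almost surely,
\[
(T_\phi\tau_n-T_\phi\sigma)(C\times\{t\})
=\tfrac12\big(\theta_n(C)+tX_n(C)\big)\longrightarrow0
\]
for all $C\in\CC_\alpha$ and $t\in D$. Every clopen subset of $D^{\alpha+1}$ is a
disjoint union of two sets of the form $C\times\{t\}$, so the subsequence of
$(T_\phi\tau_n)$ converges to $T_\phi\sigma$.
\end{proof}

\section{Building the space}\label{sec-space}

\begin{proof}[Proof of Theorem~\ref{main}]
Fix a $\diamondsuit$-sequence $(S_\delta)_{\delta<\omega_1}$. By {\sf CH} we can
list $\bigcup_{\omega\le\beta<\omega_1}P_\beta$, with repetitions, as
$(\sigma_\xi)_{\xi<\omega_1}$ so that
\[
\sigma_\xi\in P_{\beta(\xi)},\qquad\omega\le\beta(\xi)\le\max(\xi,\omega).
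\]
(Give each $P_\beta$ its own uncountable set of indices above $\beta$, and put
$\lambda$ at the unused indices.)

\medskip\noindent\emph{The recursion.}
We choose the rules $\phi_\alpha$ of Definition~\ref{scheme} one by one. As soon as
$\mu_{\beta(\xi)}$ is defined, we fix a $\mu_{\beta(\xi)}$-null Borel set
$N_\xi\subseteq D^{\beta(\xi)}$ which carries the part of $\sigma_\xi$ singular with
respect to $\mu_{\beta(\xi)}$. Since $\mu_{\beta(\xi)}$ has no atoms, $N_\xi$
contains all atoms of $\sigma_\xi$.

At stage $\alpha$, where $\omega\le\alpha<\omega_1$, we already know $\mu_\alpha$,
as well as $N_\xi$ and $\sigma_\xi^\alpha$ for all $\xi<\alpha$. By regularity there
is a closed set
\begin{equation}\label{F}
F_\alpha\subseteq D^\alpha\setminus\bigcup_{\xi<\alpha}N_\xi
\qquad\text{with}\qquad\mu_\alpha(F_\alpha)\ge\tfrac12.
\end{equation}
By \eqref{atoms}, no $\sigma_\xi^\alpha$ with $\xi<\alpha$ has an atom in
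$F_\alpha$. So Lemma~\ref{single} provides a rule $\phi_\alpha$ with zero set
$F_\alpha$ such that, for all $\xi<\alpha$ and $\delta\le\alpha$,
\begin{equation}\label{step}
\sigma_\xi^\alpha\in\overline{\{\sigma_\eta^\alpha:\eta\in S_\delta\}}
\quad\Longrightarrow\quad
\sigma_\xi^{\alpha+1}\in\overline{\{\sigma_\eta^{\alpha+1}:\eta\in S_\delta\}}.
\end{equation}
This completes the recursion.

By \eqref{F} and Lemma~\ref{type}, $\mu$ is a measure of uncountable type on the
compact space $K$. Condition (H) holds, because a singular $\sigma_\xi$ is carried
by $N_\xi$, which misses $F_\alpha$ for $\alpha>\xi$. Put
$\rho_\xi=\sigma_\xi^{\omega_1}$, so that $\rho_\xi|\alpha=\sigma_\xi^\alpha$ for
$\alpha\ge\beta(\xi)$. By Proposition~\ref{all-lifts}, every member of $P(K)$ is one
of the measures $\rho_\xi$.

\medskip\noindent\emph{Countable tightness.}
Let $A\subseteq P(K)$ and $\rho_\xi\in\overline A$, and put
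$X=\{\eta<\omega_1:\rho_\eta\in A\}$. For each $\gamma<\omega_1$ the space $P_\gamma$
is metrizable, so there is $h(\gamma)<\omega_1$ with
\[
\rho_\xi|\gamma\in\overline{\{\rho_\eta|\gamma:\eta\in X\cap h(\gamma)\}}.
\]
The limit ordinals $\delta>\xi$ which are closed under $h$ form a closed unbounded
subset of $\omega_1$. Choose one of them with $S_\delta=X\cap\delta$. By
Lemma~\ref{limits}(b), the relation
\begin{equation}\label{closure}
\sigma_\xi^\alpha\in\overline{\{\sigma_\eta^\alpha:\eta\in S_\delta\}}
\end{equation}
holds for $\alpha=\delta$. It then holds for all $\delta\le\alpha\le\omega_1$ by
induction, using \eqref{step} at successor steps and Lemma~\ref{limits}(b) at limit
steps. For $\alpha=\omega_1$ it says that $\rho_\xi$ lies in the closure of the
countable subset $\{\rho_\eta:\eta\in S_\delta\}$ of $A$.
\end{proof}

\section{Preserving convergent sequences}\label{sec-frechet}

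In this section we prove Theorem~\ref{frechet}. The proof of Lemma~\ref{single}
passes to a subsequence. We show that this can be avoided when the atoms of the
measures decrease quickly.

\begin{definition}
A convergent sequence $\tau_n\to\sigma$ of measures on $D^\alpha$ of mass at most
one is \emph{diffuse} if $\sigma$ has no atoms and $\tau_n(\{x\})\le2^{-n}$ for all
$n\ge1$ and $x\in D^\alpha$.
\end{definition}

\begin{lemma}\label{single-seq}
Let $\omega\le\alpha<\omega_1$, let $F\subseteq D^\alpha$ be closed, and let
$\tau_{j,n}\to\sigma_j$, $j=1,2,\dots$, be diffuse sequences on $D^\alpha$. Then
there is a rule $\phi$ with zero set $F$ such that
$T_\phi\tau_{j,n}\to T_\phi\sigma_j$ for every $j$.
\end{lemma}

\begin{proof}
The restriction of a diffuse sequence to a clopen set is diffuse, so we may assume
that our countable family is closed under such restrictions. Put
$\theta_{j,n}=\tau_{j,n}-\sigma_j$. By \eqref{T} it is then enough to obtain
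$\lim_n\int\phi\,d\theta_{j,n}=0$ for every $j$.

List the partition from Lemma~\ref{pieces} without repetitions as $U_1,U_2,\dots$,
adding empty sets if it is finite. Let $n_1=1$. Given $n_i$, choose first a finite
clopen partition $\WW_i$ of $U_i$ and then $n_{i+1}>n_i$ so that for all $j\le i$:
\begin{enumerate}
\item[(a)] $(\tau_{j,n}+\sigma_j)(W)\le2^{1-n}$ whenever $W\in\WW_i$ and $n\le n_i$;
\item[(b)] $\sum_{W\in\WW_1\cup\dots\cup\WW_i}|\theta_{j,n}(W)|\le1/i$ whenever
$n\ge n_{i+1}$.
\end{enumerate}
We can achieve (a) by compactness, since it concerns finitely many measures and
$\tau_{j,n}+\sigma_j$ gives each point mass at most $2^{-n}$. We can achieve (b) by
weak$^*$ convergence. Let $\phi$ be $0$ on $F$ and take independent uniform random
signs as its values on the members of $\bigcup_i\WW_i$.

Fix $j$. For $i>j$ and $n_i\le n<n_{i+1}$, split $\int\phi\,d\theta_{j,n}$ into the
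integrals over $\bigcup_{k<i}U_k$, over $U_i$, and over $\bigcup_{k>i}U_k$. The
absolute value of the first is at most $1/(i-1)$ by (b). That of the second is at
most $(\tau_{j,n}+\sigma_j)(U_i)$, which tends to $0$ as $n\to\infty$ by
Lemma~\ref{pieces}. Call the third $Z_n$. As $n\le n_k$ for $k>i$, condition (a)
gives
\[
\E\,Z_n^2=\sum_{k>i}\sum_{W\in\WW_k}\theta_{j,n}(W)^2\le2\cdot2^{1-n}.
\]
Hence $\sum_nZ_n^2$ has finite expectation, and $Z_n\to0$ almost surely. So almost
every $\phi$ works for all $j$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{frechet}]
We repeat the recursion of Section~\ref{sec-space}, keeping the requirement
\eqref{F} and changing only the choice of the rules.

At the beginning of stage $\delta$ consider each $\xi<\delta$ for which
$\sigma=\sigma_\xi^\delta$ lies in the closure of
$\{\sigma_\eta^\delta:\eta\in S_\delta\}$. Write $\sigma=\sigma'+\sigma''$, where
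$\sigma''$ is the restriction of $\sigma$ to $N_\xi$. By \eqref{atoms}, $\sigma'$
has no atoms. We claim that there are $\eta_n\in S_\delta$ and measures
$\tau_n',\tau_n''$ such that
\[
\sigma_{\eta_n}^\delta=\tau_n'+\tau_n'',\qquad
\tau_n'\to\sigma'\text{ is diffuse},\qquad\tau_n''\to\sigma''.
\]
Take clopen sets $C_n$ with $\sigma(C_n\triangle N_\xi)\to0$. Let $\tau_n''$ and
$\tau_n'$ be the restrictions of $\sigma_{\eta_n}^\delta$ to $C_n$ and to its
complement. Restriction to a clopen set is a continuous operation, and the
restrictions of $\sigma$ to $C_n$ converge in norm to $\sigma''$. So if each
$\sigma_{\eta_n}^\delta$ is chosen close enough to $\sigma$, then
$\tau_n''\to\sigma''$ and $\tau_n'\to\sigma'$. As $D^\delta$ has finite clopen
partitions into sets of arbitrarily small $\sigma'$-measure,
$\sup_x\tau_n'(\{x\})\to0$. Passing to a subsequence proves the claim.

We fix these objects for the pair $(\delta,\xi)$, and at all $\alpha\ge\delta$ we
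maintain
\begin{equation}\label{promise}
(\tau_n')^\alpha\to(\sigma')^\alpha\qquad\text{and}\qquad
(\tau_n'')^\alpha\to(\sigma'')^\alpha.
\end{equation}
This persists at limit ordinals, because every clopen set appears at an earlier
stage. At stage $\alpha$ only countably many pairs have been treated. For each of
them the first sequence in \eqref{promise} is diffuse by \eqref{atoms}, so
Lemma~\ref{single-seq} gives a rule $\phi_\alpha$ with zero set $F_\alpha$ which
preserves the convergence of all these sequences.

The second convergence is preserved automatically. Indeed, $(\sigma'')^\alpha$ is
carried by $N_\xi$, which misses $F_\alpha$. Thus for each $C\in\CC_\alpha$ the
bounded function $\chi_C\phi_\alpha$ is continuous at $(\sigma'')^\alpha$-almost
every point. By the portmanteau theorem
$\int_C\phi_\alpha\,d(\tau_n'')^\alpha\to\int_C\phi_\alpha\,d(\sigma'')^\alpha$, and
we conclude by \eqref{T}.

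As before, \eqref{F} implies that $\mu$ has uncountable type and that every member
of $P(K)$ is some $\rho_\xi=\sigma_\xi^{\omega_1}$. Let $A\subseteq P(K)$ and
$\rho_\xi\in\overline A$. The argument in Section~\ref{sec-space} gives, without
using \eqref{step}, an infinite $\delta>\xi$ such that
$\{\rho_\eta:\eta\in S_\delta\}\subseteq A$ and \eqref{closure} holds for
$\alpha=\delta$. So the pair $(\delta,\xi)$ was treated. Since lifting is additive,
\eqref{promise} for $\alpha=\omega_1$ shows that the measures $\rho_{\eta_n}\in A$
converge to $\rho_\xi$.
\end{proof}

\end{document}
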